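\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\id}{\mathrm{id}}
\newcommand{\Mnd}{\mathrm{Mnd}}
\newcommand{\cl}[1]{\mathcal{#1}}

\begin{document}

\title{Iterated distributive laws by sweeping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Cheng's theorem on composing $n$ monads by means of
distributive laws that satisfy Yang-Baxter equations. We show that a formal
composite of units, multiplications and distributive laws with target
$T_1\cdots T_n$ is determined by its source; every equation in the theorem is a
case of this. We prove it by sweeping an extra copy of $T_1$ across the
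composite, which erases $T_1$ from it. Each axiom enters at just one point, in
the form in which it is given. We need neither the theorem for two or three
monads, nor liftings, nor rewriting theory.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Many algebraic structures are built in layers. An element of a free ring is a
sum of products, and to multiply two such elements we need a rule for turning a
product of sums back into a sum of products. If the two layers are described by
monads $S$ and $T$, such a rule is a distributive law $ST\Rightarrow TS$, and
Beck \cite{beck} showed that it makes $TS$ a monad.

With $n$ layers $T_1,\ldots,T_n$ we need a rule $T_iT_j\Rightarrow T_jT_i$ for
each $i>j$. There are then two ways to put $T_iT_jT_k$ in order when $i>j>k$,
and the Yang-Baxter equation asks that they agree. Cheng \cite{cheng} proved
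that this is enough. Wherever we cut the list, the two halves are monads, the
second distributes over the first, and the resulting monad $T_1\cdots T_n$ does
not depend on the cut. She used this to assemble the monad for strict
$n$-categories from monads for the separate kinds of composition.

Cheng's proof starts from Beck's theorem. It treats three monads by a diagram
chase, verifies the Yang-Baxter equations again after two neighbouring monads
have been merged, and then runs an induction from each end of the list. Goy
\cite{goy} treats the case of three monads with string diagrams, as part of an
extension to weak distributive laws. Jara Mart\'inez, L\'opez Pe\~na, Panaite
and Van Oystaeyen \cite{jlpv} independently obtained the corresponding result
for algebras, also passing from three factors to $n$. A more abstract route, in
\cite[Section~3]{cheng}, iterates Street's 2-category of monads \cite{street};
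it is developed further in \cite{bohm,perticone}.

In this work we verify none of the required axioms individually. They all
compare two maps into $T_1\cdots T_n$, or into a shorter product of the same
kind, so it suffices to show that there is only one way to build such a map from
the given data. This reduction is due to Kozen \cite[Section~4.2]{kozen}, who
used it for two monads and obtained the uniqueness by rewriting.

Our contribution is a direct proof of the uniqueness, for all $n$. We place an
extra copy of $T_1$ at the right of a string of monads and sweep it to the left.
It crosses each $T_i$ with $i>1$ by the distributive law, and it absorbs each
$T_1$ by multiplication. For example:
\[
T_2T_1T_3\,\mathbf{T_1}\;\Rightarrow\;T_2T_1\mathbf{T_1}T_3\;\Rightarrow\;
T_2\mathbf{T_1}T_3\;\Rightarrow\;\mathbf{T_1}\,T_2T_3 .
\]
We can also sweep across a unit, a multiplication or a distributive law. There
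are six cases, and the six equations needed are six of the axioms. The two
remaining axioms say that a copy of $T_1$ created by the unit can be swept
across $T_1\cdots T_n$ without effect. So any map into $T_1\cdots T_n$ built
from the data is determined by what is left of it when $T_1$ is erased, and we
finish by induction.

Several older ideas lie behind this. Proving that a normal form is unique by
letting expressions act on something, and then evaluating at the unit, is van
der Waerden's method for free products \cite{vdw}. Removing one strand at a time
recalls Artin's combing of braids \cite{artin}. Lebed \cite{lebed} observed that
associativity and the multiplicative axioms for a distributive law have the same
shape as the Yang-Baxter equation.

In Section~\ref{classical} we list the axioms. Section~\ref{iterate} contains
the theorem and its complete proof, which relies on no cited result. In
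Section~\ref{formal} we relate sweeping to the formal theory of monads and
compare it with the other approaches.

\section{Distributive laws}\label{classical}

We begin by writing out the definitions as equations, so that we can point to
each one when it is used. Juxtaposition denotes composition of functors,
whiskering and horizontal composition, and $\circ$ denotes vertical composition.

\begin{Def}
A \emph{monad} on a category $\cl C$ is an endofunctor $T$ with natural
transformations $\eta:\id\Rightarrow T$ and $\mu:TT\Rightarrow T$ such that
\begin{align}
\mu\circ\eta T&=\id, \tag{M1}\label{M1}\\
\mu\circ T\eta&=\id, \tag{M2}\label{M2}\\
\mu\circ\mu T&=\mu\circ T\mu. \tag{M3}\label{M3}
\end{align}
\end{Def}

\begin{Def}[Beck \cite{beck}]
For monads $S$ and $T$ on $\cl C$, a natural transformation
$\lambda:ST\Rightarrow TS$ is a \emph{distributive law of $S$ over $T$} if
\begin{align}
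\lambda\circ\eta^ST&=T\eta^S, \tag{D1}\label{D1}\\
\lambda\circ\mu^ST&=T\mu^S\circ\lambda S\circ S\lambda, \tag{D2}\label{D2}\\
\lambda\circ S\eta^T&=\eta^TS, \tag{D3}\label{D3}\\
\lambda\circ S\mu^T&=\mu^TS\circ T\lambda\circ\lambda T. \tag{D4}\label{D4}
\end{align}
The \emph{induced} unit and multiplication on $TS$ are
\begin{equation}\label{induced}
\eta^T\eta^S\qquad\text{and}\qquad\mu^T\mu^S\circ T\lambda S.
\end{equation}
\end{Def}

We do not assume that \eqref{induced} satisfies the monad axioms; this will be
the case $n=2$ of the main theorem.

\begin{Def}[Cheng \cite{cheng}]
A \emph{distributive series} on $\cl C$ consists of monads $(T_i,\eta_i,\mu_i)$
for $1\le i\le n$ and distributive laws $\lambda_{ij}:T_iT_j\Rightarrow T_jT_i$
for $i>j$, such that whenever $i>j>k$ we have the \emph{Yang-Baxter equation}
\begin{equation}
\lambda_{jk}T_i\circ T_j\lambda_{ik}\circ\lambda_{ij}T_k
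=T_k\lambda_{ij}\circ\lambda_{ik}T_j\circ T_i\lambda_{jk}.
\tag{YB}\label{YB}
\end{equation}
\end{Def}

We allow any $n\ge0$. Note that discarding some of the monads from a
distributive series leaves a distributive series.

\section{Iterated distributive laws by sweeping}\label{iterate}

Throughout this section we fix a distributive series $T_1,\ldots,T_n$.

\subsection{The main theorem}

\begin{thm}[Cheng {\cite[Theorem~2.1]{cheng}}]\label{main}
Let $n\ge2$.
\begin{enumerate}
\item For $1\le k\le l\le n$, the functor $T_k\cdots T_l$ carries a canonical
monad structure.
\item For $1\le i<n$, put $P=T_1\cdots T_i$ and $Q=T_{i+1}\cdots T_n$. Moving
the factors of $Q$ past those of $P$ by means of the $\lambda_{jm}$ gives a
distributive law $QP\Rightarrow PQ$.
\item For every $i$, the structure that this law induces on $PQ=T_1\cdots T_n$
is the canonical one. In particular it is independent of $i$.
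\end{enumerate}
\end{thm}

To say what ``canonical'' means we need a name for the maps that can be built
from the data. A \emph{word} is a finite list $w=i_1\cdots i_r$ of letters from
$\{1,\ldots,n\}$, and we put $T_w=T_{i_1}\cdots T_{i_r}$. The empty word is
$\varnothing$, with $T_\varnothing=\id$, and we write $e$ for the word
$12\cdots n$. The \emph{generators} are
\[
\eta_i:\varnothing\to i,\qquad \mu_i:ii\to i,\qquad
\lambda_{ij}:ij\to ji\quad(i>j).
\]
A \emph{move} $aub\to avb$ consists of a generator $g:u\to v$ and words $a,b$;
its \emph{value} is the natural transformation $T_agT_b$. A \emph{path} is a
finite, possibly empty, sequence of consecutive moves, and its value is the
composite of their values. Paths can be composed, and whiskered by words. In
equations, a path stands for its value.

\begin{rem}\label{canonical}
The canonical unit and multiplication on $T_k\cdots T_l$ will be the only ones
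given by paths in the letters $k,\ldots,l$. Since \eqref{induced} turns paths
into paths, they therefore agree with the result of iterating \eqref{induced}
under any bracketing. Likewise the order of the moves in part~2 is immaterial.
\end{rem}

The theorem is an immediate consequence of the following proposition, which we
prove in Section~\ref{sweep}.

\begin{prop}\label{unique}
For every word $u$ there is a path $u\to e$, and all paths $u\to e$ have the
same value.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main}]
For part~1, apply the proposition to the series $T_k,\ldots,T_l$, and let $c$ be
the word $k\cdots l$. Take the unit and multiplication to be the values of paths
$\varnothing\to c$ and $cc\to c$. Each monad axiom compares two paths $c\to c$
or two paths $ccc\to c$, so it holds.

For part~2, write $e=pq$ with $P=T_p$ and $Q=T_q$. Every letter of $q$ exceeds
every letter of $p$, so the proposed law is given by a path $qp\to e$. The
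axioms \eqref{D1}--\eqref{D4} compare pairs of paths into $e$, with sources $p$,
$qqp$, $q$ and $qpp$ respectively, so they hold.

For part~3, the induced unit and multiplication \eqref{induced} are given by
paths $\varnothing\to e$ and $ee\to e$, so they are the canonical ones.
\end{proof}

\subsection{Sweeping}\label{sweep}

Let $n\ge1$. For a word $w$, let $w'$ be the result of erasing every letter $1$.
For a path $f:u\to v$, let $f':u'\to v'$ be the result of erasing the letter $1$
throughout and omitting all moves with generator $\eta_1$, $\mu_1$ or
$\lambda_{i1}$. The omitted moves do not change the erased word, so $f'$ is a
path for the series $T_2,\ldots,T_n$.

Define the \emph{sweep} $s_w:T_wT_1\Rightarrow T_1T_{w'}$ by
\[
s_\varnothing=\id,\qquad s_1=\mu_1,\qquad s_i=\lambda_{i1}\quad(i>1),\qquad
s_{uv}=s_uT_{v'}\circ T_us_v .
\]
Thus $s_w$ has one factor for each letter of $w$, applied from right to left.

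\begin{lem}\label{square}
For every path $f:u\to v$ we have $s_v\circ fT_1=T_1f'\circ s_u$:
\[
\xymatrix@C=3.5em{
T_uT_1\ar[r]^{s_u}\ar[d]_{fT_1} & T_1T_{u'}\ar[d]^{T_1f'}\\
T_vT_1\ar[r]_{s_v} & T_1T_{v'}.}
\]
\end{lem}

\begin{proof}
When $f$ is a generator, the equation is an axiom. Here are all the cases, with
$i,j>1$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|r@{\;=\;}l|c}
f & s_v\circ fT_1 & T_1f'\circ s_u & \text{axiom}\\ \hline
\eta_1 & \mu_1\circ\eta_1T_1 & \id & \eqref{M1}\\
\mu_1 & \mu_1\circ\mu_1T_1 & \mu_1\circ T_1\mu_1 & \eqref{M3}\\
\lambda_{i1} & \mu_1T_i\circ T_1\lambda_{i1}\circ\lambda_{i1}T_1
  & \lambda_{i1}\circ T_i\mu_1 & \eqref{D4}\\
\eta_i & \lambda_{i1}\circ\eta_iT_1 & T_1\eta_i & \eqref{D1}\\
\mu_i & \lambda_{i1}\circ\mu_iT_1
  & T_1\mu_i\circ\lambda_{i1}T_i\circ T_i\lambda_{i1} & \eqref{D2}\\
\lambda_{ij} & \lambda_{j1}T_i\circ T_j\lambda_{i1}\circ\lambda_{ij}T_1
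  & T_1\lambda_{ij}\circ\lambda_{i1}T_j\circ T_i\lambda_{j1} & \eqref{YB}
\end{array}
\]
For a move $T_agT_b$ with generator $g:u\to v$, we use in turn the naturality of
$g$, the table, and the naturality of $s_a$:
\begin{align*}
s_{avb}\circ T_agT_bT_1
&=s_aT_{v'b'}\circ T_a(s_v\circ gT_1)T_{b'}\circ T_{au}s_b\\
&=s_aT_{v'b'}\circ T_a(T_1g'\circ s_u)T_{b'}\circ T_{au}s_b\\
&=T_1T_{a'}g'T_{b'}\circ s_{aub}.
\end{align*}
For a general path, stack the squares for its moves.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{unique}]
To obtain a path $u\to e$, insert any missing letters by units, sort the letters
by distributive laws, and merge repeated letters by multiplications.

We prove uniqueness by induction on $n$. For $n=0$ there are no moves, so let
$n\ge1$. Applying \eqref{D3} to each letter of $e'=2\cdots n$ gives
$s_{e'}\circ T_{e'}\eta_1=\eta_1T_{e'}$, and so by \eqref{M2}
\[
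s_e\circ T_e\eta_1=\mu_1T_{e'}\circ T_1\eta_1T_{e'}=\id .
\]
Hence for any path $f:u\to e$, naturality of $f$ and Lemma~\ref{square} give
\begin{equation}\label{formula}
f\;=\;s_e\circ T_e\eta_1\circ f\;=\;s_e\circ fT_1\circ T_u\eta_1
\;=\;T_1f'\circ s_u\circ T_u\eta_1 .
\end{equation}
Now $f':u'\to e'$ is a path for the series $T_2,\ldots,T_n$, so by induction its
value depends only on $u'$. Thus the value of $f$ depends only on $u$.
\end{proof}

This completes the proof of the main theorem.

\subsection{Examples}

\begin{eg}[Two monads]
Unwinding \eqref{formula} computes the value of any path into $e$: first collect
all the copies of $T_1$, then all the copies of $T_2$, and so on. For $n=2$ and
$u=1212$, once the inserted units have been cancelled by \eqref{D3} and
\eqref{M2}, we get
\[
T_1\mu_2\circ\mu_1T_2T_2\circ T_1\lambda_{21}T_2,
\]
which is Beck's multiplication.
\end{eg}

\begin{eg}[Merging monads]
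Cut $e$ into any number of consecutive blocks. The monads of the blocks, with
the laws that move one block past another, again form a distributive series.
Indeed each instance of \eqref{D1}--\eqref{D4} or \eqref{YB} compares two paths
into a strictly increasing word, using only the letters of that word, and
Proposition~\ref{unique} applies to the series on those letters. The two main
verifications in Cheng's induction, for three monads and for the Yang-Baxter
equation after a merge, are both cases of this.
\end{eg}

\begin{eg}[Other targets]
Uniqueness fails for arbitrary targets. If $T_1$ is the free monoid monad, the
moves $\eta_1T_1$ and $T_1\eta_1$ have the same source and target, but they send
the list $[x,y]$ to $[[x,y]]$ and $[[x],[y]]$ respectively.
\end{eg}

\section{Sweeping and the formal theory of monads}\label{formal}

Apart from the axioms we have used only naturality, and only in the form of the
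interchange law. So the proof applies verbatim to monads on an object of any
2-category, and in particular to monoids in a strict monoidal category.

This setting also explains the table in Lemma~\ref{square}. Let $\Mnd$ denote
Street's construction of the 2-category of monads \cite{street}. In
\cite[Section~3.2]{cheng}, distributive series are identified with the 0-cells
of $\Mnd^n(\mathbf{Cat})$, and the 1-cells are described explicitly. In those
terms the table says that $T_1$, equipped with $s_1,\ldots,s_n$, is a 1-cell
\[
(\id,T_2,\ldots,T_n)\longrightarrow(T_1,T_2,\ldots,T_n).
\]
The last three rows are the familiar statement that $T_1$ passes through the
other monads. The first three add that it passes through itself, provided that
it leaves the identity monad behind. This is what allows us to erase a monad,
where the earlier inductions merge two.

The difference matters because a merged monad is new structure. Its axioms have
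to be established, as do those of its distributive laws and their Yang-Baxter
equations, before an induction can continue. In the abstract approach that work
goes into describing the cells of $\Mnd^n$ and showing that $\Mnd$ is itself a
monad. After erasing $T_1$, on the other hand, we are left with part of the
original data, for which the hypotheses are already known.

Finally we compare with rewriting, which gives the closest earlier argument.
Kozen \cite{kozen} proves the case $n=2$ of Proposition~\ref{unique} by
confluence, and the axioms for iterated laws are presented as a polygraph in
\cite[Appendix~C.3]{polygraphs}. A proof along Kozen's lines needs a termination
order, an analysis of overlapping moves, and the passage from local to global
confluence. It also needs a separate argument for the units, since they make
words longer. Sweeping requires none of these: it never compares two moves with
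each other, and the units are two rows of the table like any others.

\end{document}
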